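\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gens}{\mathcal{S}}

\title[Special groups and expansion of finite quotient actions]{Virtually special groups are determined by\\ the expansion of their finite quotient actions}
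\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a virtually compact special group which is not virtually abelian, and let $\Lambda$ be any finitely generated group. It is shown that an epimorphism $\wh\Lambda\to\wh\Gamma$ of profinite completions comes from a homomorphism $\Lambda\to\Gamma$, up to conjugation, if and only if it increases the Cheeger constants of finite actions by at most a bounded factor. Such groups are therefore classified by their finite quotient actions together with the Cheeger constants, even where profinite rigidity fails. For a closed orientable hyperbolic surface, the criterion identifies the mapping classes among all outer automorphisms of the profinite surface group. It follows that two mapping classes are conjugate in the extended mapping class group if and only if their finite quotient actions are conjugate with uniformly bounded distortion.
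\end{abstract}

\maketitle

\section{Introduction}

The actions of a finitely generated group on finite sets are recorded by its profinite completion. For the groups of low dimensional topology, this record has turned out to be very informative. Liu \cite{Liu_mc} showed that the action of a mapping class on the profinite surface group leaves only finitely many possibilities for its conjugacy class. He then proved the parallel finiteness for finite-volume hyperbolic $3$--manifolds \cite{Liu_hyp}. Xu \cite{Xu} has recently removed the latter ambiguity: lattices $\Gamma$ in $\mathrm{PSL}(2,\mathbb{C})$ are distinguished from each other by their profinite completions, and they satisfy $\Out(\wh\Gamma)\cong\Out(\Gamma)$. See also Hou \cite{Hou}.

These lattices belong to the class of \emph{virtually special} groups. By this we always mean groups with a finite-index subgroup that is the fundamental group of a compact special cube complex \cite{HW}. The class also contains free groups, surface groups, right-angled Artin and Coxeter groups, limit groups, and all cubulated hyperbolic groups \cite{Agol,Wise}. Neither half of Xu's theorem extends to it. Hempel \cite{Hempel} found periodic mapping classes whose mapping tori have different fundamental groups with the same completion. The completion of a nonabelian free or surface group has uncountably many outer automorphisms.

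\begin{question}\label{question}
What must be added to the finite quotient actions of a virtually special group in order to recover the group and its automorphisms? In particular, which outer automorphisms of a profinite surface group are mapping classes?
\end{question}

We show that it suffices to add one number for each action, and that this number is needed only up to a bounded factor.

Let $\Gamma$ be a group with a fixed finite generating set. For a finite transitive $\Gamma$--set $X$ with at least two points, the \emph{Cheeger constant} is
$$h_\Gamma(X)=\min_{0<|B|\leq|X|/2}\frac{|\partial_\Gamma B|}{|B|},$$
where $\partial_\Gamma B$ is the set of edges of the Schreier graph that join $B\subset X$ to its complement. A change of generators changes $h_\Gamma$ by a factor which is bounded independently of $X$. A continuous epimorphism $\Phi\colon\wh\Lambda\to\wh\Gamma$ turns $X$ into a transitive $\Lambda$--set $\Phi^*X$. We call $\Phi$ \emph{genuine} if it is the completion of a homomorphism $\Lambda\to\Gamma$, followed by an inner automorphism of $\wh\Gamma$.

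\begin{theorem}\label{main}
Let $\Gamma$ be a virtually special group which is not virtually abelian, and let $\Lambda$ be any finitely generated group. A continuous epimorphism $\Phi\colon\wh\Lambda\to\wh\Gamma$ is genuine if and only if there is a constant $C$ such that
\begin{equation}\label{cheeger}
h_\Lambda(\Phi^*X)\leq C\cdot h_\Gamma(X)
\end{equation}
for every finite transitive $\Gamma$--set $X$ with at least two points.
\end{theorem}

No hyperbolicity is assumed of $\Gamma$, and $\Lambda$ need not be finitely presented. For isomorphisms we obtain the following classification.

\begin{corollary}\label{cor_iso}
Let $\Gamma$ be as above, and let $\Lambda$ be finitely generated and residually finite. Suppose that $\Phi\colon\wh\Lambda\to\wh\Gamma$ is a continuous isomorphism for which the ratios $h_\Lambda(\Phi^*X)/h_\Gamma(X)$ are bounded away from $0$ and $\infty$. If $\Lambda$ is virtually special, or if $\Gamma$ is subgroup separable, then $\Phi$ is induced by an isomorphism $\Lambda\to\Gamma$, up to an inner automorphism.
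\end{corollary}

For example, Cheeger constants separate each of Hempel's pairs. Virtually abelian groups have to be excluded from both statements. Every automorphism of $\hZ$ preserves Cheeger constants. Moreover, there are non-isomorphic virtually cyclic groups with the same completion \cite{Baumslag}, and for them $h(X)$ is always comparable to $1/|X|$.

We now turn to mapping classes. Let $Q$ be a finite quotient or the profinite completion of $\Gamma$. The \emph{distortion} of an automorphism $\Psi$ of $Q$ is the supremum of $h_\Gamma(\Psi^*X)/h_\Gamma(X)$ over the finite transitive $Q$--sets $X$ with at least two points. It depends only on the outer class of $\Psi$. Denote by $K_n$ the intersection of all subgroups of index at most $n$ in $\Gamma$.

\begin{corollary}\label{cor_mcg}
Let $\Gamma$ be the fundamental group of a closed orientable surface $S$ of genus at least $2$, and let $\mathrm{Mod}^{\pm}(S)\cong\Out(\Gamma)$ be the extended mapping class group.
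\begin{enumerate}
\item An element of $\Out(\wh\Gamma)$ comes from $\mathrm{Mod}^{\pm}(S)$ if and only if its distortion is finite.
\item Two mapping classes are conjugate in $\mathrm{Mod}^{\pm}(S)$ if and only if, for every $n\geq2$, their images in $\Out(\Gamma/K_n)$ are conjugate by an element whose distortion is bounded independently of $n$.
\end{enumerate}
The same holds for a free group $\Gamma$ of finite rank at least $2$, with $\Out(\Gamma)$ in place of $\mathrm{Mod}^{\pm}(S)$.
\end{corollary}

Without the bound on distortion, the condition in (2) is the procongruent conjugacy of \cite{Liu_mc}. Our hypothesis is additional data. The results here do not decide whether any particular group is determined by its bare profinite completion.

The closest earlier results that use the geometry of finite quotients concern box spaces. Khukhro--Valette \cite{KV} recover the quasi-isometry type of a group from the coarse metric structure of a residual sequence of finite Cayley graphs. For finitely presented groups, Delabie--Khukhro \cite{DK} recover the commensurability class. Those metric spaces contain arbitrarily large balls of the group. A Cheeger constant carries no such local picture, so the discrete group has to be located in another way.

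The proof has three steps. First, we apply (\ref{cheeger}) to long cyclic covers of Schreier graphs. That small cocycles give covers with small Cheeger constants is a familiar principle; see Lackenby \cite{Lackenby}. We prove a converse, and deduce that $\Phi$ acts on the first cohomology of all finite covers integrally and with uniformly bounded $\ell^1$--norm, after multiplication by one unit $\mu\in\hZ^\times$. This unit is analogous to the one in Liu's regularity theorem \cite{Liu_hyp}.

Second, we apply the bound to the wall cocycles of a right-angled Artin group that contains a finite-index subgroup of $\Gamma$. These cocycles are known from the work of Niblo--Reeves \cite{NR}. On the profinite tree dual to each family of disjoint walls, we obtain a $\hZ$--valued measure which $\Lambda$ preserves up to boundaries of finite chains. Unless the action is elementary, this measure must be a finite integral combination of points. This forces $\mu=\pm1$, and singles out an ordinary tree which is virtually invariant under $\Lambda$.

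Third, we find a point of the profinite Artin group which lies over all these ordinary trees at once. This point is the conjugator. The construction rests on a convexity property of profinite Cayley graphs, which we derive from the double coset separability theorem of Reyes \cite{Reyes}. Pairs of profinite trees are also used by Hou \cite{Hou}, to realize isomorphisms of profinite surface groups that preserve a filling pair of curves.

Sections \ref{Sec-bounded} and \ref{Sec-cheeger} contain the first step. Section \ref{Sec-review} reviews profinite trees, and Section \ref{Sec-measures} studies almost invariant measures on them. Section \ref{Sec-convex} establishes convexity. These ingredients are combined in Section \ref{Sec-raag}. Theorem \ref{main} and its corollaries are proved in Section \ref{Sec-rigidity}.

\section{Bounded homomorphisms}\label{Sec-bounded}

This section introduces the cohomological condition through which (\ref{cheeger}) will be used.

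The groups $\Gamma$ and $\Lambda$ always come with finite generating sets. We identify a continuous homomorphism $\wh\Lambda\to\wh\Gamma$ with the induced homomorphism $\Phi\colon\Lambda\to\wh\Gamma$, and we let $\Lambda$ act through $\Phi$ wherever $\wh\Gamma$ acts. Closures in profinite groups are denoted by bars. We use repeatedly that $\hZ/\Z$ is a $\Q$--vector space, and that the only rational units of $\hZ$ are $\pm1$.

Let $X$ be a finite $\Gamma$--set. A \emph{cocycle} is a map $c\colon\Gamma\to\Z[X]$ with $c(gh)=c(g)+gc(h)$. Its norm is $\|c\|=\sum_s\|c(s)\|_1$, where $s$ runs over the generators. It extends continuously to a cocycle $\wh\Gamma\to\hZ[X]$. The coboundary of a vector $u$ is $du(g)=gu-u$.

\begin{definition}\label{def_bounded}
Let $\mu\in\hZ^\times$. A homomorphism $\Phi\colon\Lambda\to\wh\Gamma$ is \emph{$\mu$--bounded} if there is a constant $C$ with the following property. For every finite $\Gamma$--set $X$ and every cocycle $c\colon\Gamma\to\Z[X]$, there is $u\in\hZ[X]$ such that the cocycle
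$$\beta=\mu\cdot(c\circ\Phi)+du$$
of $\Lambda$ takes values in $\Z[X]$ and satisfies $\|\beta\|\leq C\|c\|$.
\end{definition}

The condition is the same for $\mu$ and $-\mu$.

\begin{lemma}\label{functorial}
The following operations preserve $\mu$--boundedness:
\begin{enumerate}
\item conjugation by an element of $\wh\Gamma$;
\item restriction to a finitely generated subgroup of $\Lambda$, and composition with the completion of a homomorphism from $\Gamma$ to a finitely generated group;
\item replacement of $\Gamma$ by a finite-index subgroup $\Gamma_0$, provided $\Phi(\Lambda)\subset\wh\Gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the conjugate $g^{-1}\Phi g$, use the vector $g^{-1}(u-\mu c(g))$. It gives the cocycle $g^{-1}\beta$, which proves (1). Statement (2) follows because $\|c(g)\|_1$ is at most $\|c\|$ times the word length of $g$.

For (3), let $c\colon\Gamma_0\to\Z[X]$ be a cocycle. Choose representatives $t$ of $\Gamma/\Gamma_0$, including $1$, and form the induced $\Gamma$--set $\widetilde X=\bigsqcup_t tX$. Put $\tilde c(g)=\sum_t t'c(t'^{-1}gt)$, where $t'$ represents $gt\Gamma_0$. This is a cocycle of $\Gamma$ whose norm is at most a fixed multiple of $\|c\|$. The coordinate projection $\Z[\widetilde X]\to\Z[X]$ is $\Gamma_0$--equivariant, does not increase norms, and carries $\tilde c|_{\Gamma_0}$ to $c$. Apply the definition to $\tilde c$ and project.
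\end{proof}

\section{Cheeger constants of cyclic covers}\label{Sec-cheeger}

Here we pass from Cheeger constants to cocycles. Specialness plays no role in this step.

\begin{theorem}\label{cheeger_bounded}
Let $\Gamma$ and $\Lambda$ be finitely generated groups. If $\Phi\colon\Lambda\to\wh\Gamma$ has dense image and satisfies (\ref{cheeger}), then $\Phi$ is $\mu$--bounded for some $\mu\in\hZ^\times$.
\end{theorem}

Let $X$ be a finite transitive $\Gamma$--set. Fix $x\in X$, with stabilizers $K\leq\Gamma$ and $L\leq\Lambda$. By Shapiro's lemma, cocycles $c\colon\Gamma\to\Z[X]$ modulo coboundaries correspond to homomorphisms $\omega\colon K\to\Z$, where $\omega(g)$ is the coefficient of $x$ in $c(g)$. The same holds for $\Lambda$, and with coefficients in $\hZ$. Let $\|\omega\|$ be the least norm of an integral cocycle representing $\omega$. The cocycle $c\circ\Phi$ corresponds to a homomorphism $\Phi^*\omega\colon L\to\hZ$. Note that $\Phi(L)$ is dense in $\wh K$.

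For every integer $m>0$ we have
\begin{equation}\label{homogeneous}
\|m\omega\|=m\|\omega\|.
\end{equation}
Indeed, let $c$ represent $m\omega$ and let $c'$ represent $\omega$. Then $c/m=c'+df$ for some $f\in\Q[X]$. The integral cocycles $c'+d\lfloor f+\theta\rfloor$, for $\theta\in[0,1]$, represent $\omega$ and have average norm $\|c\|/m$.

\begin{lemma}\label{one_class}
If $\omega\colon K\to\Z$ is onto, then $\Phi^*\omega=\kappa\eta$ for some $\kappa\in\hZ^\times$ and some epimorphism $\eta\colon L\to\Z$ with $\|\eta\|\leq2C\|\omega\|$.
\end{lemma}

\begin{proof}
Let $n$ be large and even. Below, the positive constants $\epsilon$ and the implied constants may depend on $X$ and $\omega$, but not on $n$.

Take a cocycle $c$ of least norm representing $\omega$. The transitive $\Gamma$--set $X_n=\Gamma/\ker(\omega\bmod n)$ can be written as $X\times\Z/n\Z$, where $g$ sends $(y,i)$ to $(gy,i+c(g)_{gy})$. The subset $X\times\{1,\ldots,n/2\}$ has at most $2\|\omega\|$ boundary edges. Hence $h_\Gamma(X_n)\leq4\|\omega\|/(n|X|)$. By (\ref{cheeger}), some subset $B$, containing at most half of $X_n$, satisfies
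$$1\leq|\partial_\Lambda B|\leq\frac{4C\|\omega\|}{n|X|}\cdot|B|.$$
In particular,
\begin{equation}\label{cut}
|\partial_\Lambda B|\leq2C\|\omega\|,\qquad \epsilon n\leq|B|\leq n|X|/2.
\end{equation}

We first find $\kappa$ and $\eta$. Put $\xi=\Phi^*\omega$, and regard it as a homomorphism on the lattice $H=H_1(L;\Z)/\mathrm{torsion}$, with a fixed Euclidean norm. The group $L$ acts on the fiber $\Z/n\Z$ over $x$ by the translations $\xi\bmod n$. Any fixed element of $\Lambda$ changes $B$ in $O(1)$ points. So the part $B_x$ of $B$ in this fiber has $|B|/|X|+O(1)$ points, and translation by $\xi(v)$ changes $B_x$ in $O(|v|)$ points. On the other hand, a translation of $\Z/n\Z$ changes $B_x$ in $2|B_x|(1-|B_x|/n)\geq\epsilon n$ points on average. Since $\xi\bmod n$ is onto, the sublattice $\ker(\xi\bmod n)$ has covering radius at least $\epsilon n$.

By the transference theorem, the covering radius of a lattice times the length of a shortest nonzero dual vector is bounded in terms of the rank \cite{Banaszczyk}. Hence there are an integer $k_n$ and a nonzero $\eta_n\in\Hom(H,\Z)$ of length $O(1)$ with $\eta_n\equiv k_n\xi\pmod n$. Along a subsequence of the factorials, $\eta_n$ is constant and $k_n$ converges to some $k\in\hZ$. Thus $k\xi=m\eta$, where $\eta\colon L\to\Z$ is onto and $m$ is a positive integer. The image of $\xi$ is dense, so $k\hZ=m\hZ$. Therefore $\xi=\kappa\eta$ for a unit $\kappa$.

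We next bound $\|\eta\|$. As a $\Lambda$--set, $X_n$ is $\Lambda/\ker(\eta\bmod n)$. Fix an integral cocycle representing $\eta$, and use it to write $\Lambda/\ker\eta=X\times\Z$ and $X_n=X\times\Z/n\Z$. The generators change the second coordinate by at most some $D$. Any two points of a slab $X\times[i,i+D]$ are joined by a path of length $O(1)$. By (\ref{cut}), all but $O(1)$ slabs lie inside $B$ or outside $B$, and both kinds occur.

Choose an arc of $\Z/n\Z$ whose first slab lies outside $B$ and whose last slab lies inside $B$, and lift it to an interval of $\Z$. Let $B^+\subset X\times\Z$ agree with $B$ over the interval, be empty below it, and be full above it. Then $|\partial_\Lambda B^+|\leq|\partial_\Lambda B|$. The cocycle $\lambda\mapsto1_{B^+}-1_{\lambda B^+}$ has finitely supported values. Its push-forward to $\Z[X]$ represents $\eta$, and has norm at most $|\partial_\Lambda B^+|\leq2C\|\omega\|$.
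\end{proof}

\begin{proof}[Proof of Theorem \ref{cheeger_bounded}]
We show that $\kappa$ is independent of $\omega$ and $K$, up to sign. Let $\omega_1,\ldots,\omega_r$ be a basis of $\Hom(K,\Z)$, and write $\Phi^*\omega_i=\kappa_i\eta_i$. By density, the map $(\eta_1,\ldots,\eta_r)\colon L\to\Z^r$ is onto modulo every integer, so it is onto. For $i>1$, Lemma \ref{one_class} applied to $\omega_1+\omega_i$ gives $\kappa_1\eta_1+\kappa_i\eta_i=\kappa\eta$. Hence $\kappa_1$ and $\kappa_i$ lie in $\kappa\Z$, and $\kappa_i=\pm\kappa_1$. So $\kappa_1^{-1}\Phi^*$ is integral on $\Hom(K,\Z)$, and every epimorphism $\omega$ has unit $\pm\kappa_1$. Given two finite-index subgroups that map onto $\Z$, restrict to their intersection. The ratio of their units is then rational, so it is $\pm1$.

Let $\mu$ be the inverse of this common unit, or let $\mu=1$ if no finite-index subgroup maps onto $\Z$. By Lemma \ref{one_class} and (\ref{homogeneous}), the class $\mu\Phi^*\omega$ is integral of norm at most $2C\|\omega\|$, for every $\omega$. This verifies Definition \ref{def_bounded} for transitive $X$. A general $X$ is treated orbit by orbit.
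\end{proof}

\section{Review on profinite trees}\label{Sec-review}

We fix terminology for profinite trees and record two lemmas. Our general reference is \cite{Ribes}.

For a profinite space $V$, the elements of $\hZ[[V]]$ are the finitely additive $\hZ$--valued \emph{measures} on the clopen subsets of $V$. The \emph{support} of a measure is the complement of the largest open set on whose clopen subsets it vanishes. We regard $\Z[V]$ as the subgroup of finite integral combinations of points.

A \emph{profinite graph} $T$ consists here of profinite spaces $V$ and $E$, with two continuous endpoint maps $E\to V$. It is \emph{connected} if its finite quotient graphs are. It is a \emph{profinite tree} if the sequence
\begin{equation}\label{tree_sequence}
0\longrightarrow\hZ[[E]]\stackrel{\partial}{\longrightarrow}\hZ[[V]]\longrightarrow\hZ\longrightarrow0
\end{equation}
is exact. Equivalently, $T$ is connected and $H_1(T)=\ker\partial$ vanishes. A \emph{subtree} is a nonempty closed connected subgraph. The \emph{profinite line} is the Cayley graph of $\hZ$ with respect to $1$. Group actions are continuous and commute with the endpoint maps. A finite group acting on a profinite tree fixes a vertex \cite[Theorem 4.1.8]{Ribes}.

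For vertices $x,y$ of a profinite tree, let $[x,y]\in\hZ[[E]]$ be the unique chain with boundary $y-x$. It is supported in every subtree that contains $x$ and $y$. A \emph{leaf} is a maximal set of vertices that are joined to each other by finite paths. Each leaf spans an ordinary tree. If two vertices of a subtree lie in one leaf, the reduced path between them lies in that subtree.

Suppose that a profinite group $H$ acts on a profinite tree $T$. For $g\in H$, let $z_H(g)$ be the image of $[x,gx]$ in $\hZ[[H\backslash E]]$.

\begin{lemma}\label{period}
The map $z_H$ is independent of the vertex $x$, and is a continuous epimorphism $H\to H_1(H\backslash T)$. It vanishes on vertex stabilizers. Its values are supported in the image of any $H$--invariant subtree.
\end{lemma}

\begin{proof}
Independence follows from $[y,gy]=[x,gx]+g[x,y]-[x,y]$. Up to sign, $z_H$ is the connecting map $H_1(H;\hZ)\to H_0(H;\hZ[[E]])$ of (\ref{tree_sequence}), whose image is $H_1(H\backslash T)$. The remaining assertions follow by choosing $x$ suitably.
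\end{proof}

We call an element $a$ \emph{hyperbolic} on $T$ if $z_P(a)\neq0$, where $P=\ol{\langle a\rangle}$. Such an element fixes no vertex.

\begin{lemma}\label{simultaneous}
Suppose that a profinite group $G$ acts on finitely many profinite trees, and fixes no vertex in any of them. Then every dense subgroup $\Lambda$ of $G$ contains an element which is hyperbolic on all of them.
\end{lemma}

\begin{proof}
Let $T$ be one of the trees. Suppose that $z_N=0$ for every open normal subgroup $N$. Then each $N\backslash T$ is a profinite tree, on which $G/N$ fixes a vertex. By compactness $G$ fixes a vertex of $T$, contrary to the assumption. So $z_N\neq0$ for some $N$. The same holds for all smaller $N$, because chain groups are torsion free.

We may therefore use one $N$ for all the trees. This gives finitely many nonzero homomorphisms from $\Lambda\cap N$ to torsion-free abelian groups, and some element $a$ lies in none of their kernels. Since $z_N(a)$ is the image of $z_P(a)$, this element is hyperbolic on every tree.
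\end{proof}

\section{Almost invariant measures on profinite trees}\label{Sec-measures}

The aim of this section is Proposition \ref{finite_measure}, which turns a profinite measure into a finite one. We work throughout in the following setting.

\begin{convention}\label{setting}
A profinite group $G$ acts on a profinite tree $T$, and $\Lambda$ is a dense subgroup of $G$. A measure $\nu\in\hZ[[V]]$ of total mass $\mu\in\hZ^\times$ is given. It is \emph{almost invariant}, meaning that
$$\lambda\nu-\nu\in\partial\,\Z[E]\quad\text{for all }\lambda\in\Lambda.$$
An element $a\in\Lambda$ is hyperbolic on $T$, and $P=\ol{\langle a\rangle}$. We call the action \emph{thin} if some $G$--orbit of vertices is a finite union of $P$--orbits.
\end{convention}

For a vertex $x$, write $\nu=\mu x+\partial u$. Almost invariance says that $\mu[x,\lambda x]+\lambda u-u$ lies in $\Z[E]$. So for every closed subgroup $H\leq G$,
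\begin{equation}\label{integral_period}
\mu\cdot z_H(\lambda)\in\Z[H\backslash E]\quad\text{for all }\lambda\in\Lambda\cap H.
\end{equation}

\begin{lemma}\label{axis}
The group $P$ is isomorphic to $\hZ$ and acts freely on $T$. The cycle $\gamma=z_P(a^\mu)$ is a finite embedded circuit in $P\backslash T$. Its preimage $\mathcal{A}$ in $T$, called the \emph{axis}, is a profinite line, up to the orientation of edges. It lies in every $P$--invariant subtree.

Suppose that $\mu=1$, and let $x$ be a vertex of $\mathcal{A}$. Then sending $\theta$ to the leaf of $a^\theta x$ is a bijection from $\hZ/\Z$ to the set of leaves that meet $\mathcal{A}$. Every leaf preserved by a positive power of $a$ meets $\mathcal{A}$.
\end{lemma}

\begin{proof}
By Lemma \ref{period} and (\ref{integral_period}), $\gamma$ is a nonzero finite integral cycle which generates $H_1(P\backslash T)$ over $\hZ$. Its support contains an embedded circuit, and this circuit is a $\hZ$--multiple of $\gamma$. Comparing coefficients shows that it is $\pm\gamma$.

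Put $g=a^\mu$. The map $\theta\mapsto z_P(g^\theta)=\theta\gamma$ is injective on $\hZ$. So $P\cong\hZ$, and $P$ acts freely. Lift $\gamma$ to a path $x_0,\ldots,x_\ell$. Its endpoint is $gx_0$, since $z_P$ is injective. Then $\theta\ell+j\mapsto g^\theta x_j$, for $\theta\in\hZ$ and $0\leq j<\ell$, identifies the profinite line with $\mathcal{A}$. By Lemma \ref{period}, every $P$--invariant subtree contains $\mathcal{A}$.

If $\mu=1$, then $a^\theta$ translates the line by $\theta\ell$. Two vertices of the line lie in one leaf of $T$ exactly when their difference is an integer. This gives the bijection. Finally, a finite path from a vertex $y$ to $a^ky$ projects to the cycle $k\gamma$, so it contains an edge of $\mathcal{A}$ when $k>0$.
\end{proof}

\begin{lemma}\label{thin}
If the action is thin, then $G$ preserves $\mathcal{A}$, and an open subgroup $G^+$ of index at most $2$ acts on $\mathcal{A}$ by translations. If in addition $\mu=1$, then $\Lambda\cap G^+$ preserves every leaf that meets $\mathcal{A}$.
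\end{lemma}

\begin{proof}
For some vertex $v$, the group $G$ is a finite union of double cosets $PhG_v$. Let $N$ be any open normal subgroup so small that the circuit $\gamma$ embeds in $PN\backslash T$. We have $z_N(hnh^{-1})=hz_N(n)$ for $h\in G$ and $n\in N$, so $\ker z_N$ is normal in $G$. It contains $N\cap G_v$. Thus $G_v$ has finite image in $G/\ker z_N$, and the image of $P$ has finite index there.

Put $g=a^\mu$, and let $k>0$ be the index of $P\cap N$ in $P$. Set $z=z_N(g^k)$. We have shown that $\hZ z$ has finite index in $z_N(N)$. The cycle $z$ is the image of a path of $k$ periods along $\mathcal{A}$. Two edges of that path with the same image in $N\backslash T$ lie over the same edge of $\gamma$, so they occur with the same sign. Hence the support of $z$ is the whole image of the edge set of $\mathcal{A}$.

For $h\in G$, a positive multiple of $hz$ lies in $\hZ z$. It follows that $h\mathcal{A}\subset N\mathcal{A}$. As $N$ is arbitrarily small, $G$ preserves $\mathcal{A}$. It acts on the line by maps $j\mapsto\pm j+\tau$, which gives $G^+$.

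The translations by $G^+$ form a subgroup $\ell'\hZ$, where $\ell'$ divides the length of $\gamma$. So $G^+\backslash\mathcal{A}$ is an embedded circuit $\gamma'$ in $G^+\backslash T$. If $\lambda\in\Lambda\cap G^+$ translates by $\ell'\tau$, then $z_{G^+}(\lambda)=\tau\gamma'$. When $\mu=1$, (\ref{integral_period}) gives $\tau\in\Z$.
\end{proof}

\begin{proposition}\label{finite_measure}
If the action is not thin, then $\nu\in\Z[V]$ and $\mu=\pm1$. In that case the leaves of nonzero $\nu$--mass form a nonempty finite set which is permuted by $\Lambda$.
\end{proposition}

\begin{proof}
We first show that a $P$--invariant measure $\nu'$ on $V$ is zero. Let $W\subset V$ be clopen, with stabilizer $P_0$ in $P$. For $n>0$, let $P_1$ be the subgroup of index $n$ in $P_0\cong\hZ$. The finite group $P_0/P_1$ acts freely on $P_1\backslash W$, so it has a clopen fundamental domain. Thus $W$ is a disjoint union of $n$ translates of one clopen set, and $\nu'(W)\in n\hZ$. Since $n$ is arbitrary, $\nu'(W)=0$.

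Let $F$ be the finite support of $a\nu-\nu$. The complement of $PF$ is a union of $P$--invariant clopen sets. The restriction of $\nu$ to each of them is $a$--invariant, hence $P$--invariant, hence zero. So $\nu$ is supported in $PF$.

For $\lambda\in\Lambda$, the supports of $\nu$ and $\lambda\nu$ differ by a finite set. The accumulation points of the support of $\nu$ therefore form a closed set which is invariant under $\Lambda$, and so under $G$. This set lies in $PF$. As the action is not thin, it is empty. Thus $\nu$ is a finite combination of vertices.

The coefficients of $\nu$ are constant modulo $\Z$ along each orbit of $a$, and these orbits are infinite. So the coefficients are integers, and their sum $\mu$ is $\pm1$. Finally, the boundary of a finite chain has mass zero on every leaf. So $\Lambda$ preserves the masses of leaves.
\end{proof}

\section{Convexity in profinite right-angled Artin groups}\label{Sec-convex}

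We now describe the trees to which the preceding section will be applied, and show how they fit together.

Let $A$ be a right-angled Artin group with finite standard generating set $\gens$. For $U\subset\gens$, let $A_U$ be the subgroup generated by $U$. The retraction $r_U\colon A\to A_U$ kills the other generators. It extends to completions, so $\ol{A_U}=\wh A_U$. Write $\mathrm{lk}(s)$ for the set of generators other than $s$ that commute with $s$.

A nonempty subset $I\subset\gens$ is \emph{independent} if no two distinct members commute. In that case $A$ is a multiple HNN extension of $A_{\gens\setminus I}$, with stable letters $s\in I$ centralizing $A_{\mathrm{lk}(s)}$. The Bass--Serre tree $T_I$ is dual to the hyperplanes labeled by $I$ in the universal cover of the Salvetti complex. Put $\wh T_I=\varprojlim K\backslash T_I$, where $K$ runs over the finite-index normal subgroups of $A$. Then
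$$V(\wh T_I)=\wh A/\wh A_{\gens\setminus I},\qquad E(\wh T_I)=\bigsqcup_{s\in I}\wh A/\wh A_{\mathrm{lk}(s)}.$$
Every finite cover of a graph $K\backslash T_I$ is dominated by another graph of the system. Hence $H_1(\wh T_I)=0$, and $\wh T_I$ is a profinite tree. We abbreviate $\{s\}$ to $s$. For $s\in I$ there is an equivariant collapse $\wh T_I\to\wh T_s$.

Regard $\wh A$ as the vertex set of its Cayley graph, with edges from $x$ to $xs$ for $s\in\gens$. A closed subset of $\wh A$ is \emph{connected} if it spans a connected profinite subgraph. Let $\pi_I\colon\wh A\to V(\wh T_I)$ be the coset map. It sends each nonempty connected closed subset onto the vertex set of a subtree.

\begin{lemma}\label{faithful}
An element of $\wh A$ which fixes a vertex in every $\wh T_s$ is trivial. In particular, the map $(\pi_s)_{s\in\gens}$ is injective on $\wh A$.
\end{lemma}

\begin{proof}
If $g$ fixes a vertex of $\wh T_s$, then $g$ is conjugate into $\wh A_{\gens\setminus s}$, so it is conjugate to $r_{\gens\setminus s}(g)$. If this holds for all $s$, then $g$ is conjugate to its image under the composite of all these retractions. That composite is trivial.
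\end{proof}

\begin{proposition}\label{convex}
Let $Y_j$ be a subtree of $\wh T_{I_j}$, for $j=1,\ldots,m$. Then $\bigcap_j\pi_{I_j}^{-1}(Y_j)$ is connected or empty.
\end{proposition}

Let $B\subset A$ be the vertex set of a nonempty convex subcomplex of the universal cover of the Salvetti complex. Suppose that a subgroup $H\leq A$ preserves $B$ with finitely many orbits. Then $H$ is called a \emph{convex subgroup}, and we call the sets $g\ol B$, for $g\in\wh A$, \emph{blocks}. Note that $\ol B=\ol HB$, and that blocks are connected.

We use the theorem of Reyes that the product $H_1H_2$ of two convex subgroups is closed in the profinite topology of $A$ \cite[Theorem A.1]{Reyes}; see also \cite[Proposition 4.10]{Shepherd}. The next lemma is a profinite counterpart of Shepherd's theorem on virtually connected intersections \cite{Shepherd}. Its first step follows Minasyan \cite{Minasyan_WZ}.

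\begin{lemma}\label{blocks}
A nonempty intersection of two blocks is a block.
\end{lemma}

\begin{proof}
First, $\ol{H_1}\cap\ol{H_2}=\ol{H_1\cap H_2}$ for convex subgroups $H_1,H_2$. To see this, let $K$ be normal of finite index in $A$. The subgroup $H'=(H_1\cap K)(H_1\cap H_2)$ has finite index in $H_1$, so it is convex. Write $h\in\ol{H_1}\cap\ol{H_2}$ as $h'k$, with $h'\in\ol{H'}$ and $k\in H_1$. Then $k\in\ol{H'}\,\ol{H_2}\cap A=H'H_2$, so $k\in H'$. Thus $h\in\ol K(H_1\cap H_2)$ for every $K$, as required.

Now translate the two blocks so that both contain $1$. Since $\ol B=\ol HB$, a block containing $1$ is the closure of an $A$--translate of $B$. So the blocks have the form $\ol{B_1}$ and $\ol{B_2}$, with convex subgroups $H_1$ and $H_2$. Let $y=h_1b_1=h_2b_2$ be a common point, with $h_i\in\ol{H_i}$ and $b_i\in B_i$. Then $b_1b_2^{-1}\in\ol{H_1}\,\ol{H_2}\cap A=H_1H_2$. Moving each $b_i$ within its $H_i$--orbit, we may assume $b_1=b_2$. Then $h_1=h_2\in\ol{H_1\cap H_2}$, so $y\in\ol{B_1\cap B_2}$.

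Hence $\ol{B_1}\cap\ol{B_2}=\ol{B_1\cap B_2}$. The set $B_1\cap B_2$ is convex. Its quotient by $H_1\cap H_2$ injects into the finite set $(H_1\backslash B_1)\times(H_2\backslash B_2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
A directed intersection of connected closed subgraphs is connected. By Lemma \ref{blocks}, it suffices to show that $\pi_I^{-1}(Y)$ is an intersection of blocks, for each subtree $Y$ of $\wh T_I$.

Let $K$ be normal of finite index in $A$, and let $Y_K$ be the image of $Y$ in $K\backslash T_I$. It is connected, so $K$ permutes transitively the components of its preimage in $T_I$. Choose a component $\widetilde Y$, and let $B$ be the set of elements of $A$ lying over it. This set is an intersection of half-spaces, so it is convex. Its quotient by the stabilizer of $\widetilde Y$ in $K$ injects into $K\backslash A$. Thus $\ol B$ is a block.

Let $K'\leq K$ be another finite-index normal subgroup of $A$. The images in $K'\backslash T_I$ of the components $k\widetilde Y$ are equal or disjoint, so one of them contains the connected graph $Y_{K'}$. Hence $\pi_I^{-1}(Y)\subset k\ol{K'}B$ for some $k\in K$. By compactness, a single $k\in\ol K$ works for all $K'$. We obtain
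$$\pi_I^{-1}(Y)\subset k\ol B\subset\pi_I^{-1}(\ol KY).$$
As $K$ varies, the sets on the right intersect in $\pi_I^{-1}(Y)$.
\end{proof}

\begin{corollary}\label{same_leaf}
Let $x,y\in\wh A$. If $\pi_s(x)$ and $\pi_s(y)$ lie in one leaf of $\wh T_s$ for every $s\in\gens$, then $x^{-1}y\in A$.
\end{corollary}

\begin{proof}
Let $Y_s$ be a finite path from $\pi_s(x)$ to $\pi_s(y)$. The set $\bigcap_s\pi_s^{-1}(Y_s)$ contains $x$ and $y$. It is finite by Lemma \ref{faithful}, and connected by Proposition \ref{convex}. So a finite path of the Cayley graph joins $x$ to $y$.
\end{proof}

\section{Bounded homomorphisms to right-angled Artin groups}\label{Sec-raag}

The following theorem is the core of the paper. It makes no assumption on the size of the image.

\begin{theorem}\label{raag}
Let $A$ be a finitely generated right-angled Artin group, and let $\Phi\colon\Lambda\to\wh A$ be $\mu$--bounded.
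\begin{enumerate}
\item If $\mu\neq\pm1$, then $\Phi(\Lambda)$ is virtually abelian.
\item If $\mu=\pm1$, then $y^{-1}\Phi(\Lambda_1)y\subset A$ for some $y\in\wh A$ and some finite-index subgroup $\Lambda_1$ of $\Lambda$.
\end{enumerate}
\end{theorem}

Let $G$ be the closure of $\Phi(\Lambda)$. We begin by constructing the measures.

\begin{lemma}\label{measures}
For each independent set $I$ there is a measure $\nu_I$ of mass $\mu$ on $V(\wh T_I)$, almost invariant under $\Phi(\Lambda)$. These can be chosen so that the collapse $\wh T_I\to\wh T_s$ pushes $\nu_I$ to $\nu_s$, for all $s\in I$.
\end{lemma}

\begin{proof}
Fix $s\in\gens$. Put $E_s=E(\wh T_s)$ and $b_s(g)=[\pi_s(1),\pi_s(g)]\in\hZ[[E_s]]$. For each finite-index normal subgroup $K$ of $A$, the cocycle $b_s$ pushes forward to a cocycle $A\to\Z[\ol K\backslash E_s]$ of norm $1$. The vectors $u\in\hZ[\ol K\backslash E_s]$ that satisfy Definition \ref{def_bounded} for this cocycle form a nonempty compact set. Push-forward does not increase norms, so these sets form an inverse system. Take $u_s\in\hZ[[E_s]]$ in the limit, and put
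$$\beta_s=\mu\cdot(b_s\circ\Phi)+du_s.$$

For $\lambda\in\Lambda$, the images of $\beta_s(\lambda)$ at the finite levels are integral vectors of bounded $\ell^1$--norm. As $K$ decreases, first the norms stabilize, and then the sizes of the supports stabilize. Hence $\beta_s(\lambda)\in\Z[E_s]$.

In $\wh T_I$ we have $[\pi_I(1),\pi_I(g)]=\sum_{s\in I}b_s(g)$. So $\nu_I=\mu\pi_I(1)+\partial\sum_{s\in I}u_s$ satisfies $\lambda\nu_I-\nu_I=\partial\sum_{s\in I}\beta_s(\lambda)$. Compatibility with the collapses is clear from the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{raag}]
Suppose that $\mu\neq\pm1$. By Lemma \ref{simultaneous}, Proposition \ref{finite_measure} and Lemma \ref{thin}, in each $\wh T_s$ the group $G$ fixes a vertex or preserves a line. An open subgroup of $G$ acts on all these lines by translations. Its commutators fix a vertex in every $\wh T_s$, so they are trivial by Lemma \ref{faithful}. This proves (1).

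For (2) we may take $\mu=1$. We argue by induction on $|\gens|$, using Lemma \ref{functorial}. If $A$ is a direct product of two smaller standard subgroups, we treat the factors separately. If $G$ fixes a vertex of some $\wh T_s$, we conjugate $G$ into $\wh A_{\gens\setminus s}$ and compose with $r_{\gens\setminus s}$. So we may assume the following:
\begin{itemize}
\item any two generators are linked by a chain of generators in which consecutive terms do not commute;
\item $G$ fixes no vertex of any $\wh T_s$.
\end{itemize}
By Lemma \ref{simultaneous}, some $a\in\Phi(\Lambda)$ is hyperbolic on every $\wh T_s$, and hence on every $\wh T_I$. Convention \ref{setting} now applies to all these trees, with the same $P=\ol{\langle a\rangle}$. Let $\mathcal{A}_I\subset\wh T_I$ be the axes.

We claim that some $x\in\wh A$ satisfies $\pi_I(x)\in\mathcal{A}_I$ for all $I$. Start with $D=\wh A$, and impose these conditions one at a time. If the current set $D$ is nonempty, it is $P$--invariant, and it is connected by Proposition \ref{convex}. Its image in the next tree spans a $P$--invariant subtree, which contains the axis by Lemma \ref{axis}. So the next set is nonempty as well. This proves the claim.

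We now look for $\theta\in\hZ$ such that a finite-index subgroup $\Lambda_1$ preserves the leaf of $\pi_s(a^\theta x)$ for every $s$. There are two cases.

Suppose that the action on some $\wh T_s$ is thin. By Lemma \ref{thin}, $G$ preserves $\mathcal{A}_s$. So the $G$--orbit of an edge $e$ of $\mathcal{A}_s$ is a finite union of $P$--orbits. If a generator $t$ does not commute with $s$, then $A_{\mathrm{lk}(s)}\leq A_{\gens\setminus t}$, so $G_e$ fixes a vertex of $\wh T_t$. The orbit of that vertex is an equivariant image of $Ge$, and the action on $\wh T_t$ is thin. By the first assumption above, the action is thin for every generator. Lemma \ref{thin} then shows that $\theta=0$ works.

Suppose that the action on no $\wh T_s$ is thin. Then the action on no $\wh T_I$ is thin, and Proposition \ref{finite_measure} applies to every $\nu_I$. Each leaf of nonzero mass is preserved by a finite-index subgroup of $\Lambda$. By Lemma \ref{axis}, it is the leaf of $\pi_I(a^\theta x)$ for a unique $\theta\in\hZ/\Z$. Let $m_I(\theta)$ be the $\nu_I$--mass of the leaf with parameter $\theta$. For $s\in I$, the collapse $\wh T_I\to\wh T_s$ sends leaves into leaves, and it respects the parameters. Hence $m_I=m_s$. Taking $I=\{s,t\}$ gives $m_s=m_t$ whenever $s$ and $t$ do not commute. So all the functions $m_s$ coincide. Their values sum to $1$, and any $\theta$ at which they are nonzero works.

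In both cases put $y=a^\theta x$. For $\lambda\in\Lambda_1$, the vertices $\pi_s(y)$ and $\pi_s(\Phi(\lambda)y)$ lie in one leaf for every $s$. By Corollary \ref{same_leaf}, $y^{-1}\Phi(\lambda)y\in A$.
\end{proof}

\section{Rigidity for virtually special groups}\label{Sec-rigidity}

It remains to pass from finite-index subgroups to the whole groups. For this we need to know how far the conjugator in Theorem \ref{raag} is from being unique. We quote four facts, in which $A$ is a finitely generated right-angled Artin group.

\begin{enumerate}
\item[(a)] Every virtually special group has a finite-index normal subgroup $\Gamma_0$ which is a \emph{virtual retract} of some $A$. This means $\Gamma_0\leq A_0\leq A$, where $A_0$ has finite index and admits a retraction $r\colon A_0\to\Gamma_0$ \cite{HW}. Then $\wh\Gamma_0\leq\wh A_0\leq\wh A$. Finite-index subgroups of $\Gamma_0$ are again virtual retracts.
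\item[(b)] The group $A$ is conjugacy separable, and $C_{\wh A}(a)=\ol{C_A(a)}$ for all $a\in A$ \cite{Minasyan_RAAG}.
\item[(c)] Let $a\in A$ be cyclically reduced, involving exactly the generators in $U$. Let $A_U=A_{U_1}\times\cdots\times A_{U_m}$ be the finest decomposition into standard factors. Then $C_A(a)=\langle a_1\rangle\times\cdots\times\langle a_m\rangle\times A_W$, where $a_i\in A_{U_i}$ and $A_W$ centralizes $A_U$ \cite{Servatius}.
\item[(d)] The group $A$ is residually torsion-free nilpotent \cite{DuchampKrob}.
\end{enumerate}
We also recall that every subgroup of a finitely generated nilpotent group is separable, and that its closure is its profinite completion.

\begin{lemma}\label{transporter}
Let $D\leq A$ be finitely generated. If $g\in\wh A$ satisfies $g^{-1}Dg\subset A$, then $g\in\ol{C_A(D)}\cdot A$.
\end{lemma}

\begin{proof}
Conjugate $D$ in $A$ so that $D\leq A_U$ with $|U|$ as small as possible. For $s\in U$, the group $D$ fixes no vertex of $T_s$, since otherwise $r_U$ would place $D$ in a conjugate of $A_{U\setminus s}$. By Serre's lemma, some $d\in D$ fixes no vertex of $T_s$. Then $d$ is not conjugate to $r_{\gens\setminus s}(d)$ in $A$, nor in $\wh A$ by (b). So $d$ fixes no vertex of $\wh T_s$. By Lemma \ref{simultaneous}, some $a\in D$ is hyperbolic on $\wh T_s$ for all $s\in U$. After a conjugation in $A_U$, the element $a$ is cyclically reduced and involves all of $U$.

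By (b), $g\in\ol{C_A(a)}A$. Since $A_W$ centralizes $D$, fact (c) lets us assume $g=a_1^{t_1}\cdots a_m^{t_m}$ with $t_i\in\hZ$. It suffices to prove $t_i\in\Z$ whenever $a_i$ does not centralize $D$.

In that case $w=[d,a_i]\neq1$ for some $d\in r_{U_i}(D)$. Applying $r_{U_i}$ to the hypothesis gives $[d,a_i^{t_i}]=d^{-1}a_i^{-t_i}da_i^{t_i}\in A$. By (d), $w$ survives in a torsion-free nilpotent quotient $Q$ of $A$. Dividing by a term of the upper central series, we may assume that $w$ is nontrivial and central in $Q$. In $\wh Q$ we then have $w^{t_i}=[d,a_i^{t_i}]\in Q$. This forces $t_i\in\Z$.
\end{proof}

\begin{lemma}\label{unique}
Let $\Gamma_0$ be a virtual retract of $A$, with center $Z$. Then $\ol Z/Z$ is a $\Q$--vector space. If $D\leq\Gamma_0$ is finitely generated and dense in $\wh\Gamma_0$, and if $g\in\wh\Gamma_0$ satisfies $g^{-1}Dg\subset\Gamma_0$, then $g\in\ol Z\,\Gamma_0$.
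\end{lemma}

\begin{proof}
Like every abelian subgroup of $A$, the group $Z$ is free abelian of finite rank. By (d) it embeds in a torsion-free nilpotent quotient of $A$. Hence $\ol Z=\wh Z$, which gives the first assertion.

By Lemma \ref{transporter}, $g=cx$ with $c\in\ol{C_A(D)}$ and $x\in A$. Since $C_{A_0}(D)$ has finite index in $C_A(D)$, we may take $c\in\ol{C_{A_0}(D)}$. Then $x\in A_0$, and $g=r(c)r(x)$. The group $r(C_{A_0}(D))$ centralizes the dense subgroup $D$, so it lies in $Z$. Thus $r(c)\in\ol Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $g^{-1}\Phi(\Lambda)g\subset\Gamma$ for some $g\in\wh\Gamma$. Let $C$ be the sum of the word lengths of $g^{-1}\Phi(s)g$, over the generators $s$ of $\Lambda$. Then $|\partial_\Lambda(gB)|\leq C|\partial_\Gamma B|$ for every $B\subset X$, which gives (\ref{cheeger}).

Conversely, assume (\ref{cheeger}). By Theorem \ref{cheeger_bounded}, $\Phi$ is $\mu$--bounded for some $\mu$. Take $\Gamma_0\leq A_0\leq A$ and $r$ as in (a), and let $\Lambda_0\leq\Lambda$ be the preimage of $\wh\Gamma_0$. By Lemma \ref{functorial}, the restriction $\Lambda_0\to\wh A$ is $\mu$--bounded. Its image is dense in $\wh\Gamma_0$, so it is not virtually abelian. By Theorem \ref{raag}, $\mu=\pm1$, and $y^{-1}\Phi(\Lambda_1)y\subset A$ for some $y\in\wh A$ and some $\Lambda_1\leq\Lambda_0$ of finite index. We may take $\Lambda_1$ normal in $\Lambda$.

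Multiplying $y$ on the right by an element of $A$, we arrange $y\in\wh A_0$. Then $y^{-1}\Phi(\Lambda_1)y\subset A_0$, and applying $r$ gives $r(y)^{-1}\Phi(\Lambda_1)r(y)\subset\Gamma_0$. So after conjugating $\Phi$, the group $D=\Phi(\Lambda_1)$ lies in $\Gamma_0$. Its closure is open and normal in $\wh\Gamma$. Replacing $\Gamma_0$ by $\Gamma\cap\ol D$, we may assume that $D$ is dense in $\wh\Gamma_0$.

Let $\Omega$ be the set of cosets in $\wh\Gamma/\Gamma$ that are fixed by $D$. Every coset has a representative in $\wh\Gamma_0$. So Lemma \ref{unique} gives $\Omega=\ol Z\Gamma/\Gamma$, which is an affine space over the $\Q$--vector space $\ol Z/Z$. The group $\Phi(\Lambda)$ normalizes $D$, so it acts on $\Omega$. This action is affine, because conjugation by $\wh\Gamma=\wh\Gamma_0\Gamma$ preserves both $\ol Z$ and $Z$. It factors through the finite group $\Lambda/\Lambda_1$. The barycenter of an orbit is therefore a fixed coset $g\Gamma$. Then $g^{-1}\Phi(\Lambda)g\subset\Gamma$, so $\Phi$ is genuine.
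\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_iso}]
By Theorem \ref{main}, we may conjugate $\Phi$ so that it embeds $\Lambda$ in $\Gamma$ as a finitely generated subgroup which is dense in $\wh\Gamma$. If $\Gamma$ is subgroup separable, this forces $\Lambda=\Gamma$.

Suppose instead that $\Lambda$ is virtually special. It is not virtually abelian, so Theorem \ref{main} applies to $\Phi^{-1}$ and gives $g^{-1}\Gamma g\subset\Lambda$ for some $g\in\wh\Gamma$. Take $\Gamma_0$ as in (a). Multiplying $g$ on the right by an element of $\Lambda$, we arrange $g\in\wh\Gamma_0$. Lemma \ref{unique}, with $D=\Gamma_0$, shows that $g$ normalizes $\Gamma_0$. Hence $\Gamma_0\subset\Lambda$, and density gives $\Lambda=\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_mcg}]
The groups in question are virtually special, subgroup separable, and not virtually abelian. By Theorem \ref{main}, an automorphism of $\wh\Gamma$ has finite distortion if and only if it is induced, up to an inner automorphism, by an endomorphism of $\Gamma$. Such an endomorphism is injective and has dense image, so it is an automorphism. This proves (1).

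For (2), a conjugator in $\Out(\Gamma)$ induces conjugators of uniformly bounded distortion on all $\Gamma/K_n$. Conversely, suppose that conjugators of distortion at most $C$ exist for all $n$. Every automorphism of $\Gamma/K_n$ descends to $\Gamma/K_m$ for $m\leq n$, and its distortion does not increase. So these conjugators form an inverse system of nonempty finite sets. A point of the limit is a conjugator in $\Out(\wh\Gamma)=\varprojlim\Out(\Gamma/K_n)$ of distortion at most $C$; compare \cite[Section 3]{Liu_mc}. By (1) it comes from $\Out(\Gamma)$. The map $\Out(\Gamma)\to\Out(\wh\Gamma)$ is injective for these groups \cite{Grossman}, so the two classes are conjugate in $\Out(\Gamma)$.
\end{proof}

\end{document}
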